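\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\title{Online Flow Time with Progress Bars:\\ One Job Determines the Competitive Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When jobs arrive over time on one machine, the best randomized competitive ratio for total flow time is $1$ if the processing times are known and $\Theta(\log n)$ if they are not. We determine it for the feedback in between, modeled by progress bars. For any countable model of progress bars, adversarial or stochastic, the optimal ratio equals the value of a stopping game on a single job, up to constant factors and a polynomial change in $n$. One multilevel feedback algorithm attains the upper bound in every model. As applications, we show that the ratio is $\Theta(1+(\log n)/g)$ for uniform progress bars of granularity $g$, and $\min\{\Theta(\log n),\Theta(n^{\Theta(1/g)})\}$ for Poisson progress bars. For untrusted signals and for untrusted predictions, we obtain algorithms that are $O(1)$-consistent and $O(\log n)$-robust at the same time, and whose guarantee grows nearly logarithmically in the number of wrong predictions.
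\end{abstract}

\section{Introduction}

We consider online preemptive scheduling on a single machine. Job $j$ arrives at time $r_j$ and needs $p_j$ units of processing, and the objective is the total flow time $\sum_j (C_j-r_j)$, where $C_j$ is the completion time of $j$. A \emph{clairvoyant} scheduler is told $p_j$ on arrival and can be optimal by running the job with the shortest remaining time~\cite{Sch68}. A \emph{non-clairvoyant} scheduler learns $p_j$ only on completion. On $n$ jobs, its competitive ratio is $\Omega(n^{1/3})$ if it is deterministic and $\Omega(\log n)$ if it is randomized~\cite{MPT94}. A randomized multilevel feedback algorithm matches the latter bound~\cite{KP03,BL04}.

Benomar, Cosson, Lindermayr and Schl\"oter~\cite{BCLS25} proposed \emph{progress bars} as a general language for the feedback between these extremes. A running job displays an estimate of its completed fraction, and the display may be noisy or plainly wrong. They studied jobs that are all available at time $0$, where the ratio lies between $1$ and $2$. That case is now well understood, both for random signals~\cite{CLLS26} and for the tradeoff between \emph{consistency} (the ratio under correct predictions) and \emph{robustness} (the ratio under arbitrary ones)~\cite{PSK18,WZ20,LCL26,BP26}.

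With arrivals, feedback decides whether the ratio is bounded at all, and it has been studied one model at a time. Size estimates with distortion $\mu$ give ratio $\Theta(\mu)$~\cite{BLMP04,ALT21,ALT22,GKPW26}. An exact signal when an $\varepsilon$-fraction of the job remains gives $\Theta(1/\varepsilon)$~\cite{YT17,GKLSY25,LS26}. Jobs that are revealed in stages are treated in~\cite{LSSS26}. The most general result so far, by Gupta, Kaplan, Lindermayr, Schl\"oter and Yingchareonthawornchai~\cite{GKLSY26}, is a tight bound of $\Theta(\mu/\varepsilon)$ for distorted estimates that arrive before the last $\varepsilon$-fraction of each job. These results need a promise that holds for \emph{every} job. A stochastic progress bar makes no such promise, an untrusted one may break it, and a single outlier makes $\mu$ unbounded.

This leads to the question we answer: \emph{given any kind of progress bar, what is the best competitive ratio for flow time?}

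\subsection{Our results}

A \emph{progress bar} is a non-decreasing function $\varphi:[0,1]\to[0,1]$. After a job of size $p$ has been processed for $e$ units of time, the scheduler sees $\varphi(e/p)$. It is also notified of completions. A \emph{type} is a pair $(p,D)$, where $D$ is a distribution over progress bars. A \emph{model} $\M$ is a nonempty set of types that is closed under doubling and halving $p$. An oblivious adversary chooses release dates and types from $\M$, and the bars are then drawn independently. Adversarial bars correspond to point masses $D$. We write $R_\M(n)$ for the best randomized competitive ratio on instances with at most $n$ jobs.

\subsubsection{Arbitrary progress bars}

Consider one job of unknown type. A \emph{pausing rule} watches its bar and stops at some elapsed time $\tau\le 1$; formally, $\tau$ is a randomized stopping time. If $\tau<p$, the job is \emph{paused}, and we want much of it to remain. The rule is \emph{$(\gamma,\delta)$-safe} for a type $(p,D)$ if
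\begin{equation}\label{eq:safe}
\E\big[(p-\tau)^+\big]\;\ge\;\frac1\gamma\,\Pb[\tau<p]-\delta .
\end{equation}
The \emph{pausing number} $\gamma_\M(\delta)$ is the infimum of all $\gamma\ge1$ for which one rule is $(\gamma,\delta)$-safe for all types in $\M$. This definition involves no arrivals, no second job and no scheduling.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every model $\M$ and every $n$,
\[
R_\M(n)\le C\,\gamma_\M(n^{-2}).
\]
The algorithm does not need to know $n$. If $\M$ is countable, then also
\[
R_\M(n)\ge \frac1C\,\gamma_\M(n^{-1/7}).
\]
\end{theorem}

In particular, a countable model admits a constant-competitive algorithm if and only if its pausing number stays bounded as $\delta\to0$. The two bounds match up to a constant factor whenever $\gamma_\M(\delta^2)=O(\gamma_\M(\delta))$. Countability is needed only for a minimax argument. It holds, for instance, for rational sizes and countably many distributions $D$. The applications below use explicit hard distributions and do not need it.

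\subsubsection{Stochastic progress bars}

We settle the two stochastic models of~\cite{BCLS25}, in which the bar has $g$ random jumps (Theorem~\ref{thm:stochastic}).

\paragraph{Uniform and Poisson bars.} The optimal ratio is $\Theta(1+(\log n)/g)$ if the jumps are uniform. If they are Poisson, it lies between $\Omega(\min\{\log n,n^{1/(14g)}\})$ and $O(\min\{\log n,n^{68/g}\})$. In both models, the ratio is constant exactly when $g=\Omega(\log n)$. Below this threshold they differ, although they have the same rate $1+\Theta(g^{-1/3})$ without arrivals~\cite{BCLS25,CLLS26}. For $g=\sqrt{\log n}$, uniform bars give $\Theta(\sqrt{\log n})$, while Poisson bars are asymptotically useless.

\paragraph{Partial bars.} If each job has an exact bar with probability $q$ and no feedback otherwise, the ratio is $\Theta(\min\{\log(2/q),\log n\})$. Information on a random one percent of the jobs therefore suffices for a constant ratio.

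\subsubsection{Untrusted signals and predictions}

Suppose that each job is supposed to signal after an $\alpha$-fraction of its processing, but may signal at any time. We give an algorithm that is $O(1/(1-\alpha))$-consistent and $O(\log n)$-robust (Theorem~\ref{thm:untrusted}). Each bound is optimal on its own, so up to constant factors there is no tradeoff between them. For predicted sizes, we obtain the ratio $O(\min\{\log\eta\,(\log\log\eta)^2,\log n\})$, where $\eta$ counts the predictions that are off by more than a factor of $2$ (Corollary~\ref{cor:pred}). To our knowledge, no earlier algorithm for flow time is both $O(1)$-consistent and $O(\log n)$-robust.

\subsection{Notation and organization}

Jobs are numbered in order of release, and $i$ is \emph{earlier} than $j$ if $i<j$. Job $j$ has type $(p_j,D_j)$. As is usual for multilevel feedback algorithms~\cite{KP03,BL04,GKLSY26}, we assume a known lower bound on the sizes and normalize it to $p_j\ge1$. No bound depends on the largest size. The elapsed time of $j$ at time $t$ is $e_j(t)$. A job is \emph{active} if it is released and unfinished, and $A(t)$ is the set of active jobs in the algorithm's schedule. The total flow time equals $\int|A(t)|\,dt$. We write $\log$ for the binary logarithm, and all constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

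Section~\ref{sec:general} presents the algorithm and the lower bound behind Theorem~\ref{thm:main}. Sections~\ref{sec:stochastic} and~\ref{sec:untrusted} contain the applications. The proofs are in the appendix.

\section{Scheduling with arbitrary progress bars}\label{sec:general}

\subsection{Pausing rules}

We start with two examples. For $\lambda\ge1$, let $X_\lambda\in[0,1]$ have distribution function
\[
F_\lambda(x)=c_\lambda(e^{\lambda x}-1),\qquad c_\lambda=1/(e^\lambda-1),
\]
extended by $F_\lambda(x)=1$ for $x>1$. Its density on $[0,1]$ is $\lambda(F_\lambda+c_\lambda)$, so for all $p\ge0$,
\begin{equation}\label{eq:blind}
\E[(p-X_\lambda)^+]=\int_0^pF_\lambda(x)\,dx\ge \frac{F_\lambda(p)}\lambda-c_\lambda .
\end{equation}
The rule $\tau=X_\lambda$ ignores the bar and shows that $\gamma_\M(\delta)\le\max\{1,\ln(1+1/\delta)\}$ in every model. Theorem~\ref{thm:main} thus contains the $O(\log n)$ bound of~\cite{BL04}. The use of exponential thresholds is due to~\cite{KP03}.

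Next, suppose that each job signals at an adversarial fraction in $[\varepsilon,1-\varepsilon]$. Pause at the signal if it comes at an elapsed time in $[\varepsilon,1]$, and stop at $1$ otherwise. A job that signals before $\varepsilon$ has size below $1$ and is not paused. Every paused job has at least $\varepsilon^2$ left, so $\gamma_\M(0)\le\varepsilon^{-2}$. This recovers the $O(\varepsilon^{-2})$ bound of~\cite{GKLSY26}, whose algorithm has the advantages of being deterministic and of not knowing $\varepsilon$.

Our algorithm needs more than the average bound~\eqref{eq:safe}. A rule is \emph{$(\Gamma,\delta)$-diffuse} for a type $(p,D)$ if $1/\Gamma\le\tau\le1$ always holds, and
\begin{equation}\label{eq:diffuse}
\Pb[0<p-\tau\le z]\le\Gamma z\,\big(\Pb[\tau<p]+\delta\big)\qquad\text{for all }z>0 .
\end{equation}
This stronger property costs only a constant factor.

\begin{lemma}\label{lem:boost}
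If some rule is $(\gamma,\delta)$-safe for all types in $\M$, then some rule is $(12\gamma,\delta)$-diffuse for all types in $\M$.
\end{lemma}

\subsection{The algorithm}

Each job $j$ is assigned a pausing rule. For $l\ge1$, let $\tau_{j,l}\le2^l$ be the elapsed time at which this rule stops when time is measured in units of $2^l$. Different jobs use independent random bits. The \emph{checkpoints} of $j$ are
\[
T_{j,0}=0,\qquad T_{j,k}=\min_{l\ge k}\tau_{j,l}\quad(k\ge1).
\]
They are non-decreasing stopping times. Since diffuse rules are bounded away from $0$, only finitely many $l$ matter for each $k$.

An active job $j$ has a \emph{level} $k_j$. It either \emph{waits} at elapsed time $T_{j,k_j}$, or is on a stack and on its way to the next checkpoint. We denote the stack by $s_1,\dots,s_h$ from bottom to top, and set $k_{s_0}=\infty$. Algorithm~\ref{alg:main} handles simultaneous events one at a time, with releases in index order.

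\begin{algorithm}[h]
\caption{Alternating multilevel feedback}\label{alg:main}
\ForEach{event}{
 \lIf{a job $j$ is released}{$j$ waits at level $k_j=0$}
 \lElseIf{$s_h$ completes}{pop it}
 \lElseIf{$j=s_h$ reaches $T_{j,k_j+1}$}{pop it, increase $k_j$ by $1$, and let it wait}
 Let $j^*$ be the earliest of the waiting jobs of lowest level, if any job waits.\\
 \If{$j^*$ exists and $k_{j^*}<k_{s_h}$}{
  Push $j^*$, unless $h$ is odd and $j^*$ is the only waiting job of level below $k_{s_{h-1}}$.\label{line:exception}}
 Run the top job of the stack, if there is one, until the next event.
}
\end{algorithm}

Without the exception in line~\ref{line:exception}, this is the classical multilevel feedback algorithm, which can pile up nearly finished jobs. The exception keeps one waiting job for every two jobs on the stack. Balancing started jobs against waiting ones is an idea from~\cite{BLMP04,ALT21,ALT22,GKPW26}, and the closest algorithm to ours is Balanced MLF~\cite{GKLSY26}. We use a parity rule in place of its global counting rule, and our checkpoints depend on the feedback.

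\begin{theorem}\label{thm:alg}
Let $\Gamma\ge2$ and $\delta_1,\dots,\delta_n\in[0,1]$ with $\sum_j\delta_j\le2$. Suppose that the rule of each job $j$ is $(\Gamma,\delta_j)$-diffuse for the types $(2^{-l}p_j,D_j)$, $l\ge1$. Let $A^*(t)$ be the set of active jobs in an arbitrary fixed schedule. Then Algorithm~\ref{alg:main} satisfies, at every time $t$,
\[
\E|A(t)|\le O(\Gamma)\cdot|A^*(t)| .
\]
\end{theorem}

The parameters $\Gamma$ and $\delta_j$ appear only in the analysis, so one algorithm can satisfy several such guarantees at once.

The main difficulty is a selection effect. A job paused at level $k$ usually has $\Omega(2^k/\Gamma)$ work left, but the jobs that are still waiting at time $t$ are selected by the schedule, which depends on the same randomness. We cannot afford a union bound over levels. Instead, we bound the remaining work of a waiting job by a quantity that depends only on earlier jobs, and replace this quantity by an independent copy. The resulting error is a small multiple of $\E|A(t)|$ itself.

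\subsection{The lower bound}

For $\gamma\ge1$, a \emph{grid rule} is a pausing rule with values in $\{1/M,2/M,\dots,1\}$, where $M=\lceil\gamma\rceil$. The next lemma turns a distribution on which all such rules fail into a hard instance. The construction, a random batch followed by a stream of small jobs, goes back to~\cite{MPT94}.

\begin{lemma}\label{lem:prior}
Let $\gamma\ge1$, and let $\nu$ be a distribution over types in $\M$ whose sizes lie in $[p_0,2]$ for some $p_0>0$. Let $a=\nu(p>1)>0$. Suppose that every grid rule satisfies $\E_\nu[(p-\tau)^+]\le\Pb_\nu[\tau<p]/\gamma$. Then $R_\M(n)\ge(\gamma-2)/12$ for all $n\ge250\gamma a^{-6}$.
\end{lemma}

By the minimax theorem, such a distribution exists whenever no safe rule does. This yields the second half of Theorem~\ref{thm:main}.

\section{Scheduling with stochastic progress bars}\label{sec:stochastic}

\paragraph{Models.} In the following models, all sizes are allowed and all jobs share one distribution $D$.
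\begin{itemize}
\item A \emph{uniform} bar of granularity $g$ jumps at $g$ independent uniform points of $[0,1]$.
\item A \emph{Poisson} bar of granularity $g$ jumps at the first $g$ points of a Poisson process of rate $g$, as far as they lie in $[0,1]$.
\item A \emph{partial} bar with parameter $q\in(0,1]$ equals $\varphi(x)=x$ with probability $q$, and otherwise stays at $0$ until completion.
\end{itemize}
The first two are from~\cite{BCLS25}. The third is an analogue of the partial predictions of~\cite{BP24}.

\begin{theorem}\label{thm:stochastic}
Let $n\ge2$ and $g\ge1$.
\begin{enumerate}
\item[(a)] For uniform bars, $R_\M(n)=\Theta(1+(\log n)/g)$.
\item[(b)] For Poisson bars, $\Omega(\min\{\log n,n^{1/(14g)}\})\le R_\M(n)\le O(\min\{\log n,n^{68/g}\})$.
\item[(c)] For partial bars, $R_\M(n)=\Theta(\min\{\log(2/q),\log n\})$.
\end{enumerate}
\end{theorem}

The gap between (a) and (b) comes from the end of a job. Just before completion, a uniform bar has almost certainly shown all of its jumps, whereas a Poisson bar has shown none with probability about $e^{-g}$. Without arrivals, such rare events have little effect. With arrivals, the adversary can release enough jobs to make them happen and then keep the scheduler from recovering.

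\section{Scheduling with untrusted signals}\label{sec:untrusted}

Fix $\alpha\in(0,1)$. As in~\cite{BCLS25}, job $j$ emits one signal after an adversarial fraction $\beta_j\in[0,1]$ of its processing. We call it \emph{accurate} if $\beta_j=\alpha$. For $\eta\ge0$, define
\[
\Lambda(\eta)=\log(\eta+4)\,\big(\log\log(\eta+4)\big)^2 .
\]

\begin{theorem}\label{thm:untrusted}
There is a randomized algorithm, depending only on $\alpha$, whose competitive ratio on instances with $n\ge2$ jobs, of which $\eta$ are inaccurate, is
\[
O\Big(\min\Big\{\frac1{1-\alpha}+\Lambda(\eta),\ \log n\Big\}\Big).
\]
\end{theorem}

For large $n$, a ratio of $\Omega(1/(1-\alpha))$ is necessary even if all signals are accurate~\cite{GKLSY25,LS26}. An instance of $\eta$ jobs without useful signals forces $\Omega(\log\eta)$~\cite{MPT94}. The consistency and the robustness are therefore optimal, and the dependence on $\eta$ is optimal up to the factor $(\log\log\eta)^2$.

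\paragraph{Application to scheduling with predictions.} A predicted size can be turned into a simulated signal, as observed in~\cite{BCLS25}. This gives the following result.

\begin{corollary}\label{cor:pred}
Suppose that each job arrives with a prediction $\pi_j>0$, and let $\eta$ be the number of jobs with $p_j\notin[\pi_j/2,2\pi_j]$. There is a randomized algorithm, knowing neither $\eta$ nor $n$, with competitive ratio $O(\min\{\Lambda(\eta),\log n\})$.
\end{corollary}

\section{Conclusion and open directions}

For total flow time on one machine, designing an algorithm for a new kind of progress bar reduces to designing a pausing rule for one job, and proving a lower bound reduces to finding a distribution for one job.

Three questions remain. First, the two sides of Theorem~\ref{thm:main} evaluate the pausing number at different powers of $n$, so we do not obtain the exact constant in the exponent for Poisson bars. Second, we do not know whether the factor $(\log\log\eta)^2$ in Section~\ref{sec:untrusted} is needed when $\eta$ is unknown. Third, it would be interesting to find a similar characterization for parallel machines or for weighted flow time.

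\appendix

\section{Proofs of Section~\ref{sec:general}}

\subsection{Proof of Lemma~\ref{lem:boost}}

Let $\tau$ be $(\gamma,\delta)$-safe. Put $\lambda=2\gamma$ and $\tau_1=\max\{\tau,1/\lambda\}$. Passing from $\tau$ to $\tau_1$ lowers the expected remainder by at most $\Pb[\tau<p]/\lambda$ and does not increase the probability of pausing. Hence $\tau_1$ is $(\lambda,\delta)$-safe.

Let $\tau_2=\tau_1+X_\lambda\in[1/\lambda,2]$, with $X_\lambda$ independent of everything else. Fix a type, and write $y=(p-\tau_1)^+$, $F=F_\lambda$ and $c=c_\lambda$. Then $\Pb[\tau_2<p]=\E F(y)$. The density of $X_\lambda$ on $[0,y]$ is at most $\lambda(F(y)+c)$, so
\[
\Pb[0<p-\tau_2\le z]\le\lambda z\,\big(\E F(y)+c\,\Pb[y>0]\big).
\]
We claim that $c\,\Pb[y>0]\le2\E F(y)+\delta$. If $p>2$, this is clear, because $F(y)=1\ge c$. If $p\le2$, then $c\lambda y\le2F(y)$, since $c\lambda\le1$ and $c\lambda x\le F(x)$ on $[0,1]$. Safety then gives $c\,\Pb[y>0]\le c\lambda(\E y+\delta)\le2\E F(y)+\delta$. We conclude that
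\[
\Pb[0<p-\tau_2\le z]\le3\lambda z\,(\Pb[\tau_2<p]+\delta).
\]
Finally, apply $\tau_2$ with time measured in units of $1/2$. A job of type $(p,D)$ then behaves as the type $(2p,D)\in\M$. The resulting rule lies in $[1/(4\gamma),1]$ and satisfies~\eqref{eq:diffuse} with $\Gamma=6\lambda=12\gamma$. \qed

\subsection{Proof of Theorem~\ref{thm:alg}}

Fix the instance and the time $t$, and ignore all jobs released after $t$. We write $A=A(t)$, $A^*=A^*(t)$ and $m=|A^*|$. If $m=0$, then $A$ is empty, because the algorithm never idles while a job is active. So let $m\ge1$. Let $Q\subseteq A$ be the set of waiting jobs. Unless stated otherwise, $k_j$, $e_j$ and the remainder $\rho_j=p_j-e_j$ refer to time $t$.

The checkpoints always satisfy
\begin{equation}\label{eq:range}
2^k/\Gamma\le T_{j,k}\le2^k\qquad(k\ge1),
\end{equation}
and they determine the schedule. An \emph{execution} is the run of the algorithm up to time $t$ for some non-decreasing checkpoints that satisfy~\eqref{eq:range}. It is a finite sequence of \emph{steps} between consecutive events. Steps may have length zero, the first step is idle, and the last one ends at $t$. The level of a non-idle step is the level of the job it runs.

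Levels strictly decrease from the bottom of the stack to the top. Two further facts follow directly from the algorithm.
\begin{enumerate}
\item[(F1)] When a job is pushed at level $l$, all active jobs have level at least $l$, and all earlier active jobs have level above $l$. So if $j\in A$ and $i>j$, then $i$ has been pushed only at levels below $k_j$. In particular, $k_i\le k_j$ and $e_i\le T_{i,k_j}$.
\item[(F2)] If, in some step, a waiting job has a lower level than the running job, then the stack height $h$ is odd, and it is the only waiting job of level below $k_{s_{h-1}}$.
\end{enumerate}

\subsubsection*{Properties of every execution}

Let $s_1,\dots,s_h$ be the stack at time $t$, and let $H=\lfloor h/2\rfloor$. Let $K_b$ be the level of $s_{2b}$ for $0\le b\le H$, so $K_0=\infty$.

\begin{lemma}\label{lem:stack}
$|A|\le3|Q|+1$.
\end{lemma}
\begin{proof}
Let $0\le b<H$. The job $s_{2b+2}$ was pushed onto a stack of odd height, so at that moment another job was waiting at a level in $[K_{b+1},K_b)$. Since then, only jobs of level below $K_{b+1}$ have been pushed, so this job still waits at the same level. These $H$ jobs are distinct, and thus $h\le2|Q|+1$.
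\end{proof}

As in~\cite{BL04}, we look back to the last time a high level was served. For an integer $k\ge-1$ or $k=\infty$, the \emph{$k$-cut} is the last step that is idle or has level above $k$. Let $t_k$ be its end, and let $W_k$ be the set of jobs whose release event comes after this step. By (F2), at most one job of level at most $k$ is active during the $k$-cut. If there is one, we call it $w_k$ and call the cut \emph{dirty}. Otherwise the cut is \emph{clean}.

During $[t_k,t]$, the machine is busy with $W_k$ and possibly $w_k$. These jobs have been run only at levels up to $k$, so their elapsed times are at most $2^{k+1}$ and their levels are at most $k+1$. Every job in $A$ of level at most $k$ is among them. Define
\[
o_k=\sum_{j\in W_k\cap A^*}e_j .
\]
The reference schedule completes $W_k\setminus A^*$ within $[t_k,t]$. So $\sum_{j\in W_k\setminus A^*}p_j\le t-t_k$, and $t-t_k$ is $\sum_{j\in W_k}e_j$ plus the time spent on $w_k$. This gives
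\begin{equation}\label{eq:volume}
\sum_{j\in W_k\setminus A^*}\rho_j\le
\begin{cases}o_k&\text{if the $k$-cut is clean,}\\ o_k+2^{k+1}&\text{if it is dirty.}\end{cases}
\end{equation}
A job $j\in A^*$ contributes to $o_k$ only if $e_j\le2^{k+1}$. Summing a geometric series for each such job, we get
\begin{equation}\label{eq:sumo}
\sum_{k\ge0}o_k/2^k\le4m .
\end{equation}

Call a level \emph{occupied} if some job in $A$ has this level. An occupied level $k$ is \emph{exceptional} if it violates
\begin{equation}\label{eq:good}
\sum_{j\in A\setminus A^*:\ k_j\le k}\rho_j\le o_k .
\end{equation}

\begin{lemma}\label{lem:exceptional}
At most $4m$ levels are exceptional.
\end{lemma}
\begin{proof}
Let $J_b=W_{K_b-1}$ for $0\le b\le H$, and let $J_{H+1}=\emptyset$. The $(K_b-1)$-cut is clean. Indeed, for $b=0$ it is an idle step. For $b\ge1$ it runs $s_{2b}$, at even height, so (F2) applies. The sets $J_b$ are nested. Call $b$ \emph{heavy} if $J_b\setminus J_{b+1}$ meets $A^*$. At most $m$ indices are heavy.

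Let $k$ be exceptional. By~\eqref{eq:volume}, the $k$-cut is dirty, so its stack height is an odd number $2b+1$. The lowest $2b$ jobs on that stack have levels above $k$ and are not run again, so they are $s_1,\dots,s_{2b}$. Thus $b\le H$ and $k<K_b$. We assign $k$ to $b$.

We claim that $b$ is heavy. If $b<H$, then $s_{2b+2}$ was pushed after the $k$-cut, so the $(K_{b+1}-1)$-cut comes later. Hence $J_{b+1}\subseteq W_k$, which is trivial for $b=H$. If $b$ were not heavy, we would have $J_b\cap A^*\subseteq W_k$. But $J_b$ contains all jobs in $A$ of level at most $k$, and its cut is clean. So~\eqref{eq:volume}, applied to $J_b$, would give~\eqref{eq:good}, a contradiction.

It remains to show that at most four levels are assigned to each $b$. Let $k_*$ be the smallest of them. Let $k$ be any of them, and take $j\in A$ with level $k$. If $j\in W_{k_*}$, then $k\in\{k_*,k_*+1\}$. Otherwise, $j$ was active during the $k_*$-cut, at a level below $K_b$. By (F2), only two jobs have this property: the running job and $w_{k_*}$. They account for at most two further levels.
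\end{proof}

The quantities $o_k$ are random, and we now bound them by deterministic ones. Let $\bar e_j$ be the supremum of $e_j$ over all executions.

\begin{lemma}\label{lem:proxy}
Let $k\ge0$. If $j\in W_k$ in some execution, then $\bar e_j\le8\Gamma2^k$.
\end{lemma}
\begin{proof}
Let $c=t_k\le r_j$ in that execution. For every $u\in[c,t]$, the machine is busy throughout $[c,u]$ with $W_k$ and $w_k$, so
\begin{equation}\label{eq:busy}
u-c\le2^{k+1}+\sum_{i:\ c\le r_i<u}\min\{p_i,2^{k+1}\}.
\end{equation}
Suppose that $e_j>8\Gamma2^k$ in another execution. There, $j$ is pushed at some time $u\le t$ at a level $l$ with $2^l/\Gamma>2^{k+2}$. By (F1) and~\eqref{eq:range}, every job released before $u$ is by then complete or has elapsed time above $2^{k+2}$. The latter holds for $j$. So the work done in $[c,u]$ exceeds the right-hand side of~\eqref{eq:busy}, which is impossible.
\end{proof}

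Define the deterministic numbers
\[
v_k=\sum_{j\in A^*}\bar e_j\,\one[\bar e_j\le8\Gamma2^k],\qquad \omega_k=\min\{1,\Gamma v_k/2^k\}.
\]
By Lemma~\ref{lem:proxy}, $o_k\le v_k$ in every execution. By subadditivity of $\min\{1,\cdot\}$, each job in $A^*$ contributes at most $\log(8\Gamma^2)+3$ to $\sum_k\omega_k$. Hence
\begin{equation}\label{eq:omega}
\sum_{k\ge0}\omega_k=O(m\log\Gamma).
\end{equation}

\subsubsection*{Counting the waiting jobs}

Let $y_{j,k}=(p_j-T_{j,k})^+$. For $k\ge1$, a union bound over $l\ge k$ and~\eqref{eq:diffuse} give
\[
\Pb[0<y_{j,k}\le z2^k]\le\sum_{l\ge k}\Gamma z2^{k-l}\big(\Pb[\tau_{j,l}<p_j]+\delta_j\big)\le2\Gamma z\big(\Pb[y_{j,k}>0]+\delta_j\big).
\]
Call the pair $(j,k)$ \emph{regular} if $\Pb[y_{j,k}>0]$ is positive and at least $\delta_j$. Regular pairs satisfy
\begin{equation}\label{eq:cond}
\Pb[y_{j,k}\le z2^k\mid y_{j,k}>0]\le4\Gamma z\qquad(z\ge0).
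\end{equation}
This also holds for $k=0$, where $y_{j,0}=p_j\ge1$. Let $I$ be the number of non-regular pairs with $y_{j,k}>0$. By~\eqref{eq:range}, each job has at most $\log\Gamma+1$ levels with $0<\Pb[y_{j,k}>0]<1$. So $\E I\le2(\log\Gamma+1)$.

Let $Z_k$ be the set of jobs $j\notin A^*$ for which $(j,k)$ is regular and $y_{j,k}>0$. We \emph{rank} its elements $1,2,\dots$ from the latest to the earliest. Let $Y_k$ be the value $y_{j,k}$ of the job of rank $1$, with $Y_k=\infty$ if $Z_k$ is empty. Conditioned on $Z_k$, the values $y_{j,k}$ are independent and satisfy~\eqref{eq:cond}.

Following the terminology of~\cite{KP03,BL04}, a job in $Z_k$ is \emph{lucky} if $y_{j,k}>2^k/(64\Gamma)$. Conditioned on $Z_k$, it is unlucky with probability at most $1/16$. The job of rank $x$ is \emph{bad} if at least half of the jobs of ranks $1,\dots,x$ are unlucky. In that case, at least $x/2-1$ of the ranks $2,\dots,x$ are unlucky. This has probability at most $2^{x-1}16^{1-x/2}=8\cdot2^{-x}$, independently of $Y_k$. Thus, for every $v\ge0$,
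\begin{equation}\label{eq:bad}
\Pb[\text{rank $x$ exists and is bad, and } Y_k\le v]\le8\cdot2^{-x}\min\{1,4\Gamma v/2^k\}.
\end{equation}

Let $N_k$ be the largest rank of a job in $Z_k$ that waits at level $k$ at time $t$, and let $N_k=0$ if there is no such job. Then
\begin{equation}\label{eq:Q}
|Q|\le m+I+\sum_kN_k .
\end{equation}
By (F1), every job $i\in Z_k$ of rank at most $N_k$ is active, has level at most $k$, and has $\rho_i\ge y_{i,k}$. If its rank is strictly below $N_k$, then two jobs of level at most $k$ are active in every step after its release. None of these steps can be the $k$-cut. Therefore,
\begin{equation}\label{eq:shield}
\text{if $i\in Z_k$ has rank below $N_k$, then $i$ and all later jobs belong to $W_k$.}
\end{equation}

Let $x_0\ge1$ be an integer, to be chosen later. Let $L_k$ be the number of lucky jobs of rank below $N_k$. Let $B_k$ be the number of bad jobs whose rank is strictly between $x_0$ and $N_k$. If some rank in this range is not bad, then the largest such rank is at most $2L_k$. In either case,
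\begin{equation}\label{eq:split}
N_k\le(x_0+1)\,\one[N_k>0]+2L_k+B_k .
\end{equation}
We bound the three terms in turn.

If $N_k>0$ and $k$ is not exceptional, then $Y_k\le o_k\le v_k$ by~\eqref{eq:good}. By~\eqref{eq:cond}, the event $Y_k\le v_k$ has probability at most $4\omega_k$. Lemma~\ref{lem:exceptional} and~\eqref{eq:omega} yield
\begin{equation}\label{eq:levels}
\sum_k\Pb[N_k>0]\le4m+4\sum_k\omega_k=O(m\log\Gamma).
\end{equation}

If $N_k>0$ and $k$ is not exceptional, then~\eqref{eq:good} also gives $L_k\le64\Gamma o_k/2^k$. For an exceptional level, \eqref{eq:shield} and~\eqref{eq:volume} give $L_k\le64\Gamma(o_k/2^k+2)$. By~\eqref{eq:sumo} and Lemma~\ref{lem:exceptional},
\begin{equation}\label{eq:lucky}
\sum_kL_k\le768\,\Gamma m .
\end{equation}

The bad jobs are where we must handle the selection effect. Define
\[
U_k=\sum_{j\in A}\Big(\one\big[|k_j-k|\le\log\Gamma+2\big]+\frac{\rho_j}{2^k}\,\one\big[\rho_j\le5\cdot2^k\big]\Big).
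\]
Summing over $k$ for each job shows that
\begin{equation}\label{eq:U}
\sum_{k\ge0}U_k\le(2\log\Gamma+15)\,|A| .
\end{equation}

\begin{lemma}\label{lem:decouple}
For every $k\ge0$, we have $\E B_k\le2^{5-x_0}(\omega_k+2\Gamma\,\E U_k)$.
\end{lemma}
\begin{proof}
For $k=0$, all jobs are lucky and $B_0=0$. If $\omega_k=1$, the claim follows by summing~\eqref{eq:bad} over $x>x_0$. So let $k\ge1$ and $v_k<2^k/\Gamma$.

Call a job $i\notin A^*$ \emph{admissible} if $p_i>2^k/\Gamma$, and $p_j\le5\cdot2^k$ for all $j\ge i$ with $j\notin A^*$. This is a deterministic property. For admissible $i$, let
\[
\Phi_i=\sum_{j<i}\big(\min\{p_j,2^{k+1}\}-e_j(r_i)\big)^++\sum_{j\ge i,\ j\notin A^*}p_j-(t-r_i).
\]
No job $j\ge i$ is processed before time $r_i$. Hence $\Phi_i$ depends only on the checkpoints of jobs earlier than $i$.

\emph{Step 1: every job $i$ counted by $B_k$ is admissible and satisfies $Y_k\le v_k+\Phi_i$.}
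We have $p_i>T_{i,k}\ge2^k/\Gamma$. By~\eqref{eq:shield}, all jobs $j\ge i$ lie in $W_k$. If $j\notin A^*$, then~\eqref{eq:volume} gives $p_j=e_j+\rho_j\le2^{k+1}+v_k+2^{k+1}\le5\cdot2^k$. So $i$ is admissible.

During $[r_i,t]$, the machine is busy at levels up to $k$. The time it spends on jobs $j<i$ is at most the first sum in $\Phi_i$. The time it spends on jobs $j\ge i$ in $A^*$ is at most $o_k\le v_k$. All other time goes to jobs $j\ge i$ outside $A^*$. Hence
\[
Y_k\le\sum_{j\ge i,\ j\notin A^*}\rho_j\le v_k+\Phi_i .
\]

\emph{Step 2: in every execution, every admissible $i$ satisfies $\min\{1,\Gamma\Phi_i^+/2^k\}\le2\Gamma U_k$.}
At most $t-r_i$ units of work are done after $r_i$, so
\[
\Phi_i\le\sum_{j<i}\big(\min\{p_j,2^{k+1}\}-e_j\big)^++\sum_{j\ge i,\ j\notin A^*}\rho_j .
\]
By admissibility, the second sum is at most $2^kU_k$. So we are done if the first sum is zero. Otherwise, some $j<i$ is active with $e_j<2^{k+1}$, and then $k_j<k+1+\log\Gamma$ by~\eqref{eq:range}. If $k_j\ge k-\log\Gamma-2$, then $U_k\ge1$. If not, (F1) gives $e_i\le2^{k_j}\le2^k/(4\Gamma)$. Then $i$ is active with $2^k/(2\Gamma)\le\rho_i\le5\cdot2^k$, and $U_k\ge1/(2\Gamma)$.

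\emph{Step 3: decoupling.}
Let $V=v_k+\max_i\Phi_i^+$, where $i$ ranges over the admissible jobs. (If there are none, then $B_k=0$.) Let $V'$ be a copy of $V$ that is independent of all checkpoints. Let $\mathcal E_{i,x}$ be the event that $i\in Z_k$ has rank $x$ and is bad. This event, and the value of $Y_k$ on it, depend only on the jobs $j\ge i$. They are therefore independent of $v_k+\Phi_i$, which is stochastically dominated by $V'$. Hence
\[
\Pb[\mathcal E_{i,x},\ Y_k\le v_k+\Phi_i]\le\Pb[\mathcal E_{i,x},\ Y_k\le V'].
\]
For fixed $x$, the events $\mathcal E_{i,x}$ are disjoint. We sum over admissible $i$ and over $x>x_0$. Step~1, \eqref{eq:bad} and Step~2 give
\[
\E B_k\le\sum_{x>x_0}8\cdot2^{-x}\;\E\min\{1,4\Gamma V/2^k\}\le8\cdot2^{-x_0}\,(4\omega_k+8\Gamma\,\E U_k).\qedhere
\]
\end{proof}

Choose the smallest $x_0$ with $2^{6-x_0}\,\Gamma\,(2\log\Gamma+15)\le1/6$. Then $x_0=O(\log\Gamma)$. Lemma~\ref{lem:decouple}, \eqref{eq:omega} and~\eqref{eq:U} give $\sum_k\E B_k\le O(m\log\Gamma)+\E|A|/6$. Combining this with~\eqref{eq:Q}, \eqref{eq:split}, \eqref{eq:levels} and~\eqref{eq:lucky}, we obtain
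\[
\E|Q|\le O(m\log^2\Gamma)+O(\Gamma m)+\tfrac16\E|A| .
\]
By Lemma~\ref{lem:stack}, $\E|A|\le O(\Gamma m)+\frac12\E|A|$. Since $|A|\le n$ is finite, the theorem follows. \qed

\subsection{Proof of Lemma~\ref{lem:prior}}

\paragraph{The instance.} Let $L=\lceil4a^{-3}\rceil$. At time $0$, release $L$ \emph{batch} jobs with independent types from $\nu$. Let $\bar p=\E_\nu p\ge a$ and $t_0=L\bar p-aL/2$. Since $\M$ is closed under doubling and halving, it contains a type of some size $\varepsilon\in[1/(2\gamma),1/\gamma]$. Release $K=\lceil8\gamma L^2\rceil$ \emph{stream} jobs of this type, at times $t_0,t_0+\varepsilon,t_0+2\varepsilon,\dots$. The stream lasts for $\Delta=K\varepsilon\ge4L^2$ units of time. There are $L+K\le10\gamma L^2\le250\gamma a^{-6}$ jobs. Scaling all times by a power of two makes all sizes at least $1$, so we may ignore this normalization.

\paragraph{Any algorithm.} Fix $t\in[t_0,t_0+\Delta)$. Let $n_b$ and $n_s$ be the numbers of active batch and stream jobs at time $t$, and let $P$ be the remaining work of the batch. Suppose that the batch has received $x$ units of processing. At least $t-t_0$ units of stream work have been released, and at most $t-x$ of them are done. So $\varepsilon n_s\ge x-t_0$, and
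\[
\E P=L\bar p-\E x\ge aL/2-\E n_s/\gamma .
\]
For a batch job $j$, let $\tau_j$ be the smallest grid point strictly above $e_j(t)$, or $1$ if there is none. For a grid point $x<1$, the event $\{\tau_j\le x\}$ equals $\{e_j(t)<x\}$. It is determined by what job $j$ shows up to elapsed time $x$, together with the other jobs and the algorithm's random bits. The latter two are independent of job $j$, so $\tau_j$ is a grid rule.

If $j$ is active, its remainder is at most $(p_j-\tau_j)^++1/\gamma$. Moreover, $\tau_j<p_j$ implies that $j$ is active or $p_j>1$. The hypothesis on $\nu$ thus gives
\[
\E P\le(\E n_b+aL)/\gamma+\E n_b/\gamma .
\]
Comparing the two bounds on $\E P$ yields $2\E n_b+\E n_s\ge(\gamma/2-1)aL$. Integrating over $t$, the expected flow time is at least $(\gamma-2)aL\Delta/4$.

\paragraph{An offline schedule.} Until $t_0$, process the batch, giving priority to jobs of size at most $1$. Then process each stream job on arrival, and finally complete the batch. The total size of the prioritized jobs has mean at most $L(\bar p-a)=t_0-aL/2$ and variance at most $L$. By Chebyshev's inequality, it exceeds $t_0$ with probability at most $4/(a^2L)\le a$. So the expected number of active jobs during the stream is at most $1+2aL$. The periods before and after the stream contribute at most $4L^2\le\Delta$ to the flow time. As $aL\ge4$, the expected flow time is at most $(2+2aL)\Delta\le3aL\Delta$.

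A competitive ratio that holds for every instance also holds between these two expectations. It is therefore at least $(\gamma-2)/12$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Upper bound.} Let $\delta_j=j^{-2}$. By Lemma~\ref{lem:boost}, we can give job $j$ a rule that is $(24\gamma_\M(\delta_j),\delta_j)$-diffuse for all types in $\M$. Since $\gamma_\M$ is non-increasing, Theorem~\ref{thm:alg} applies with $\Gamma=24\gamma_\M(n^{-2})$. We compare with an optimal schedule and integrate over $t$.

\paragraph{Lower bound.} Let $\delta=n^{-1/7}$. If $n<250^7$, then $\gamma_\M(\delta)=O(1)$ by~\eqref{eq:blind}, and there is nothing to prove. The same holds if $\gamma_\M(\delta)=1$. Otherwise, fix $1\le\gamma<\gamma_\M(\delta)$.

Types with $p\ge2$ satisfy~\eqref{eq:safe} for every rule. Let $\theta_1,\theta_2,\dots$ be the other types. Let $P_i$ be the law of the observations on a job of type $\theta_i$, and let $\mu=\sum_i2^{-i}P_i$. A grid rule corresponds to a vector $\xi=(\xi_x)_x$ of nonnegative functions with sum $1$, indexed by the grid. Here $\xi_x$ is the probability of stopping at $x$, and it is measurable with respect to the observations up to $x$. These vectors form a bounded, closed and convex subset of $L^2(\mu)^M$, which is therefore weakly compact. For $\theta_i=(p,D)$, define the payoff
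\[
f_i(\xi)=\E[(p-\tau)^+]-\frac1\gamma\Pb[\tau<p]=\sum_{x<p}\Big(p-x-\frac1\gamma\Big)\int\xi_x\,dP_i .
\]
It is linear in $\xi$, and continuous because $dP_i/d\mu\le2^i$.

No rule is $(\gamma,\delta)$-safe for all types, so $\max_\xi\inf_if_i(\xi)<-\delta$. We use the minimax theorem in the following form~\cite{Sio58}: for a separately continuous bilinear function on a product of two convex sets, one of them compact, the two orders of optimization give the same value. It yields a finitely supported distribution $\nu$ with $\sum_i\nu_if_i(\xi)<-\delta$ for all grid rules $\xi$.

Taking $\tau\equiv1$ shows that $a=\nu(p>1)>\gamma\delta$. Thus $250\gamma a^{-6}\le250n^{6/7}\le n$, and Lemma~\ref{lem:prior} gives $R_\M(n)\ge(\gamma-2)/12$. Since $R_\M(n)\ge1$ and $\gamma<\gamma_\M(\delta)$ was arbitrary, the bound follows. \qed

\section{Proofs of Section~\ref{sec:stochastic}}

Let $S(e)$ be the number of jumps seen up to elapsed time $e$.

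\subsection{Upper bounds of Theorem~\ref{thm:stochastic}}

By Theorem~\ref{thm:main} and~\eqref{eq:blind}, the ratio is always $O(\log n)$. It remains to exhibit safe rules. Let $\delta\in(0,1)$.

\paragraph{Uniform bars.} Let $\lambda=8\ln(2/\delta)$ and $X=(1/4-E)^+$, where $E$ is exponential with rate $\lambda$. Stop at $X$ if $S(X)\le g/2$, and at $1$ otherwise.

If $p>1$, then $\E S(X)\le g/4$. By Markov's inequality, the job is paused at $X$ with probability at least $1/2$, so its expected remainder is at least $3/8$. If $p\le1/8$, it is paused with probability at most $e^{-\lambda/8}\le\delta$.

Now let $1/8<p\le1$. The remainder of a paused job may have an atom at $p$. On the interval $[(p-1/4)^+,p)$ it has the density
\[
f(x)=\lambda e^{-\lambda(1/4-p+x)}\,\psi(x/p),\qquad\text{where }\psi(u)=\Pb[\mathrm{Bin}(g,u)\ge g/2],
\]
and we set $f=0$ elsewhere. For $u\le1/7$, we have $(1-4u)/(1-u)\ge1/2$. Comparing the binomial terms one by one gives $\psi(4u)\ge2^{g/2}\psi(u)$. Let $z=\min\{1/56,\,g/(9\lambda)\}$. For $x\le z$, we get $f(4x)\ge e^{-g/3}2^{g/2}f(x)\ge f(x)$. Hence
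\[
\int_0^zf\le\frac14\int_0^{4z}f\le\frac14\Pb[\tau<p].
\]
The expected remainder is thus at least $\frac34z\,\Pb[\tau<p]$. In all cases, the rule is $(O(1+\lambda/g),\delta)$-safe.

\paragraph{Poisson bars.} Let $J=\lceil24\ln(1/\delta)/g\rceil$, $x_i=4^{-i}$ and $q_i=e^{-g(i-1)/24}$. Then $q_1=1$ and $q_{J+1}\le\delta$. Draw $U$ uniformly from $[0,1]$. Stop at the smallest $x_i$, with $1\le i\le J$, such that $U\le q_i$ and $S(x_i)\le g/2$. If there is none, stop at $x_0=1$.

Call a pause \emph{short} if its remainder is below $x_J/3$, and \emph{long} otherwise. A short pause at $x_i$ requires $x_i<p<4x_i/3$, which holds for at most one $i$. Its probability is at most $q_{i+1}$. This is trivial for $i=0$. For $i\ge1$, it follows from the Chernoff bound $\Pb[\mathrm{Poi}(3g/4)\le g/2]\le e^{-g/24}$.

If $i=J$, this probability is at most $\delta$. If $i<J$, then $\E S(x_{i+1})\le g/4$. So with probability at least $q_{i+1}/2$, we have both $U\le q_{i+1}$ and $S(x_{i+1})\le g/2$, which forces a long pause. In all cases, $\Pb[\tau<p]\le3\Pb[\text{long}]+\delta$. Therefore
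\[
\E[(p-\tau)^+]\ge\frac{x_J}9\big(\Pb[\tau<p]-\delta\big),
\]
and $\gamma_\M(\delta)\le9\cdot4^J\le36\,\delta^{-34/g}$.

\paragraph{Partial bars.} Let $\lambda=\ln(1+4/q)$, so that $c_\lambda=q/4$. Stop at $1/4$ if the bar is exact and reveals that $p>1/2$. Otherwise, stop at $(1+X_\lambda)/2$. Jobs with $p\le1/2$ are never paused. For $p>1/2$, write $F=F_\lambda(2p-1)$. Then $\Pb[\tau<p]=q+(1-q)F$, and~\eqref{eq:blind} gives
\[
\E[(p-\tau)^+]\ge\frac q4+\frac{1-q}2\Big(\frac F\lambda-\frac q4\Big)\ge\frac q8+\frac{(1-q)F}{2\lambda}.
\]
So the rule is $(\max\{8,2\lambda\},0)$-safe. \qed

\subsection{Lower bounds of Theorem~\ref{thm:stochastic}}

If Lemma~\ref{lem:prior} applies with $a\ge n^{-1/7}$ and $\gamma\le\ln n$, then $R_\M(n)=\Omega(\gamma)$. Indeed, $250\gamma a^{-6}\le n$ unless $n$, and hence $\gamma$, is bounded by a constant. Below, we may assume $\lambda\ge1$ and $\gamma\ge1$, since the claims are trivial otherwise.

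To verify the hypothesis of the lemma, it suffices to bound the conditional mean of $p-e$ by $1/\gamma$, given the observations on a job that is unfinished at elapsed time $e$. We use the standard fact that multiplying a density by a non-increasing function and renormalizing does not increase its mean. Put $b=\max\{e,1/\lambda\}$.

\paragraph{Uniform bars.} Let $p$ have density proportional to $e^{-\lambda p}$ on $[1/\lambda,2]$, so that $a\ge e^{-\lambda}$. After $S$ jumps, the posterior density on $[b,2]$ is proportional to $p^{-g}(p-e)^{g-S}\exp(-\lambda p)$. Its ratio to $(p-b)^g\exp(-\lambda p)$ is non-increasing on $(b,\infty)$. So the conditional mean of $p-b$ is at most $(g+1)/\lambda$, and that of $p-e$ is at most $(g+2)/\lambda$. We take $\lambda=\frac17\ln n$ and $\gamma=\lambda/(g+2)$.

\paragraph{Poisson bars.} We reveal all points of the Poisson process, not only the first $g$, which can only help a rule. Let $p$ have density proportional to $p^{-g}\exp(-\lambda p)$ on $[1/\lambda,2]$. Before normalization, the mass of $[1,2]$ is at least $2^{-g}\exp(-2\lambda)$, and the total mass is at most $\lambda^g$. So $a\ge(2\lambda)^{-g}\exp(-2\lambda)$.

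After $S$ points, the posterior density on $[b,2]$ is proportional to
\[
p^{-g-S}\exp(-ge/p)\cdot\exp(-\lambda p).
\]
The first factor is non-increasing for $p\ge e$, so the conditional mean of $p-e$ is at most $2/\lambda$. We take $\gamma=\lambda/2$ and $\lambda=\min\{\frac1{28}\ln n,\ \frac12n^{1/(14g)}\}$, which ensures $a\ge n^{-1/7}$.

\paragraph{Partial bars.} Use the same distribution as for uniform bars, with $\lambda=\frac17\ln\min\{n,1/q\}$. Exact bars contribute at most $2q$ to the expected remainder. For the other bars, the conditional mean of $p-e$ is at most $2/\lambda$. Moreover, $q\le\exp(-7\lambda)\le a/\lambda\le\Pb[\tau<p]/\lambda$. So the hypothesis holds with $\gamma=\lambda/4$. \qed

\section{Proofs of Section~\ref{sec:untrusted}}

\subsection{Proof of Theorem~\ref{thm:untrusted}}

\paragraph{A threshold distribution.} For job $j$, let $M_j=\lceil2\log(j+1)\rceil$ and
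\[
\ell_i=\frac14\Big(\frac1{i\log^2(i+1)}+\frac1{M_j}\Big)\qquad(1\le i\le M_j).
\]
These numbers decrease and have sum at most $1$. Place disjoint intervals $I_1,\dots,I_{M_j}$ of these lengths in $[0,1]$, from right to left. Choose $I_i$ with probability $2^{-i}$ for $i<M_j$, and the last interval with the remaining probability. Let $X$ be uniform in the chosen interval. We claim that its density $f$ and distribution function $F$ satisfy
\begin{equation}\label{eq:threshold}
f(x)\le\frac{16}{\ell_u}\big(F(x)+2^{-u}\big)\qquad\text{for all }1\le u\le M_j .
\end{equation}
Let $x\in I_i$. If $i<u$, then $F(x)\ge2^{-i}$ and $f(x)=2^{-i}/\ell_i\le F(x)/\ell_u$. If $i\ge u$, then $\ell_u/\ell_i\le(i/u)^3\le(1+i-u)^3\le8\cdot2^{i-u}$. Hence $f(x)\le2^{1-i}/\ell_i\le16\cdot2^{-u}/\ell_u$.

\paragraph{The rule.} Let $X'$ be an independent copy of $X$, and set
\[
x_1=\frac{1+X}4\in\Big[\frac14,\frac12\Big],\qquad x_2=\frac{3+X'}4\in\Big[\frac34,1\Big].
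\]
Let $s$ be the elapsed time of the signal. Put $s'=s$ if $s/\alpha\le3/4$, and $s'=\infty$ otherwise. Stop at $x_1$ if $x_1<s'$, and at $x_2$ otherwise. In words, the first pause is skipped if the signal has already announced a size of at most $3/4$.

Consider an accurate job. If $p>3/4$, it is paused at $x_1$ with remainder at least $1/4$. If $p\le3/4$, it can be paused only at $x_1<\alpha p$, with remainder at least $(1-\alpha)/4$. So the rule is $(4/(1-\alpha),0)$-diffuse for accurate jobs.

Now consider an arbitrary job and a point $x<p$. If $x\le1/2$, the density of $\tau$ at $x$ is $4f(4x-1)\,\one[x<s']$. When $x<s'$, we have $F(4x-1)=\Pb[x_1\le x]\le\Pb[\tau<p]$. If $x>1/2$, the density is $4f(4x-3)\,\Pb[x_1\ge s']$, and $F(4x-3)\,\Pb[x_1\ge s']\le\Pb[\tau<p]$. In both cases,~\eqref{eq:threshold} bounds the density by $(64/\ell_u)(\Pb[\tau<p]+2^{-u})$. So the rule is $(64/\ell_u,2^{-u})$-diffuse for every job and every $u\le M_j$.

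\paragraph{The guarantees.} We apply Theorem~\ref{thm:alg} twice to the same algorithm. First, take $u=M_j$ for every job. Then $\Gamma=256M_n=O(\log n)$, and $\sum_j\delta_j\le\sum_j(j+1)^{-2}<1$.

Second, take $\delta_j=0$ for the accurate jobs and $u=\min\{M_j,\lceil\log(\eta+1)\rceil\}$ for the $\eta$ others. Then $\sum_j\delta_j\le\sum_j(j+1)^{-2}+\eta/(\eta+1)\le2$. Since $64/\ell_u\le256\,u\log^2(u+1)$, we can take $\Gamma=O(1/(1-\alpha)+\Lambda(\eta))$. \qed

\subsection{Proof of Corollary~\ref{cor:pred}}

Simulate a signal of job $j$ at elapsed time $\pi_j/8$. In the time unit of the rule, let $\pi$ be the prediction, and let $X$ be as above. At elapsed time $1/32$, the rule knows whether $\pi\ge1/4$. If so, it stops at $(1+X)/32$. Otherwise, it stops at $(1+X)/2$.

Suppose that $p\in[\pi/2,2\pi]$. In the first case $p\ge1/8$, so the remainder is at least $1/16$. In the second case $p<1/2$, so the job is not paused. The rule is therefore $(32,0)$-diffuse for such jobs. For every job, \eqref{eq:threshold} shows that it is $(512/\ell_u,2^{-u})$-diffuse for all $u\le M_j$. The same two applications of Theorem~\ref{thm:alg} as above complete the proof. \qed

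\end{document}
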